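\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\asl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\ATT}{A_2^{(2)}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\tilde{e}}
\newcommand{\f}{\tilde{f}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\PBW}{\mathrm{PBW}}
\newcommand{\HN}{\mathrm{HN}}
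\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{String Data and Affine MV Polytopes in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the affine Kac-Moody algebras of rank 2, Mirkovi\'c-Vilonen (MV) polytopes can be defined combinatorially or through PBW bases, and for $\asl_2$ also through the preprojective algebra. Muthiah and Tingley proved that these definitions agree. We give a simpler proof. Crystal operators and reflections force agreement up to one relabelling of partitions, and we find that relabelling from string data, working with the columns of a partition. A column is a single word on the PBW side and a uniserial module on the geometric side. The comparison makes no use of the canonical basis.
\end{abstract}

\maketitle

\section{Introduction}

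The crystal $B(-\infty)$ of a Kac-Moody algebra can be constructed in many ways, and each construction puts its own coordinates on it. In finite type, many of these coordinates can be read from a single object, the MV polytope \cite{And,Kam}. For the rank-2 affine algebras $\asl_2$ and $\ATT$, the corresponding object is a polygon whose two vertical edges carry partitions. There are three ways to attach such a polygon to $b\in B(-\infty)$:
\begin{enumerate}
\item The polygon $\MV_b$ of Baumann, Dunlap, Kamnitzer and Tingley \cite{BDKT} is defined by conditions on its diagonals.
\item The polygon $\PBW_b$ records the monomials that lift $b$ in the two affine PBW bases of \cite{BCP,Aka,BN}.
\item For $\asl_2$, the polygon $\HN_b$ of Baumann, Kamnitzer and Tingley \cite{BKT} records the two Harder-Narasimhan filtrations of a generic module over the preprojective algebra.
\end{enumerate}
Muthiah and Tingley \cite[Theorems 4.17 and 5.9]{MT} proved that $\PBW_b=\MV_b$ in both types, and that $\HN_b$ is $\MV_b$ with its partitions transposed. Here we reprove both statements in full.

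The proof in \cite{MT} characterizes $b\mapsto \MV_b$ by conditions on weights, crystal operators and Saito reflections, and by a further condition (I), which prescribes one side of a polygon when the other is purely imaginary. The extension to higher rank in \cite{MT2} uses the same kind of characterization. The difficult step is to verify (I) for PBW bases. This is done by removing one row of a partition at a time, in an induction that appeals to a partial form of the characterization at each stage.

We avoid that step. The conditions other than (I) already determine all the polygons up to one map $\pi$ from partitions to partitions. To find $\pi$ we compare string data, and we use columns in place of rows. We show that the Schur function of a column agrees at $q=\infty$ with an element of $\U^+$ that pairs nontrivially with only one word in the generators. The Leibniz rule then bounds the string datum of any Schur function. This gives $\lambda\le\pi(\lambda)$ for all $\lambda$, which forces the injective map $\pi$ to be the identity.

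As a result, three substantial inputs to \cite{MT} are not needed: the triangularity between PBW and canonical bases, the reordering lemma for products of PBW monomials, and the identification of the one-row Schur functions in the crystal \cite[Theorem 4.11, Lemmas 4.10 and 4.15]{MT}. In their place we use the orthogonality of PBW monomials and a calculation in a module of dimension two or three. We do still quote that PBW bases are crystal bases, since $\PBW_b$ is undefined otherwise. On the geometric side, we never have to compute the reflection of any particular module.

After fixing notation in \S\ref{sec:background}, we treat the combinatorial polygons in \S\ref{sec:rank2} and construct $\pi$ (Theorem \ref{th:relabel}). The characterization of \cite{MT} is recovered there as Corollary \ref{cor:unique}. We identify $\pi$ for PBW bases in \S\ref{sec:pbw} (Theorem \ref{th:PBW}), and for quiver varieties in \S\ref{sec:quiver} (Theorem \ref{th:HN}). Either of the last two sections can be read without the other.

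\subsection{Acknowledgements}
No result of \cite{MT} is assumed, but the reduction to imaginary data by crystal operators and reflections is an idea from that paper, as are formula \eqref{eq:saito} and the polygons used in \S\ref{ss:char}. String data, and the principle behind Lemma \ref{lem:str}, go back to Kashiwara \cite{Kas93} and Berenstein-Zelevinsky \cite{BZ}. Tingley and Webster \cite{TW} also describe purely imaginary elements by products of crystal operators, and symmetric functions are related to imaginary modules for KLR algebras in \cite{KM,McN}. For $\asl_2$, the elements $G_n$ of \S\ref{ss:columns} are multiples of alternating words, which Terwilliger \cite{Ter} related to the imaginary root vectors. Our calculation with them amounts to finding the Drinfeld polynomial of an evaluation module, as in \cite{CP}. The compatibility of reflection functors with semistability is studied in general in \cite{BKT}.

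\section{Background}\label{sec:background}

\subsection{Quantum affine algebras}\label{ss:qg}
We treat the two types together by setting $a=1$ for $\asl$ and $a=2$ for $\ATT$. The nodes $0,1$ of the Dynkin diagram are read modulo $2$. The following material can be found in \cite{Kas91,Lus}, and our normalizations are those of \cite[\S2]{BN}.

\begin{itemize}
\item The simple roots satisfy $(\alpha_0,\alpha_0)=2a$, $(\alpha_0,\alpha_1)=-2$ and $(\alpha_1,\alpha_1)=2/a$. The minimal imaginary root is $\delta=\alpha_0+a\alpha_1$.

\item $q_i=q^{(\alpha_i,\alpha_i)/2}$, so $q=q_1^a$. We write $[n]=(q_1^n-q_1^{-n})/(q_1-q_1^{-1})$.

\item $\U^+$ is the $\mathbb{Q}(q_1)$-algebra generated by $E_0,E_1$ subject to the quantum Serre relations, and $*$ is its anti-involution fixing $E_0,E_1$. A {\bf word} is a product of these generators.

\item $\partial_i$ is the linear operator on $\U^+$ with $\partial_iE_j=\delta_{ij}$ and
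\[
\partial_i(xy)=\partial_i(x)\,y+q^{(\wt x,\alpha_i)}x\,\partial_i(y).
\]

\item $T_i$ is Lusztig's braid operator $T''_{i,1}$. It satisfies $T_i\circ *=*\circ T_i^{-1}$. For $x\in\U^+$, we have $T_ix\in\U^+$ if and only if $\partial_ix=0$ \cite[38.1.6]{Lus}.

\item Each $x\in\U^+$ is uniquely a sum $\sum_k E_i^{(k)}x_k$ with $\partial_ix_k=0$. The Kashiwara operators are $\e_ix=\sum_k E_i^{(k+1)}x_k$ and $\f_ix=\sum_{k\ge1} E_i^{(k-1)}x_k$.

\item $\cA\subset\mathbb{Q}(q_1)$ is the local ring at $q_1=\infty$. The crystal lattice $\cL\subset\U^+$ is an $\cA$-module stable under $\e_i,\f_i$ and $*$, and $B(-\infty)$ is a basis of $\cL/q_1^{-1}\cL$. The image of $x\in\cL$ in this quotient is its {\bf residue}.

\item $\U^+$ has a nondegenerate symmetric bilinear form for which distinct weight spaces are orthogonal and $(E_iy,x)=(1-q_i^{-2})^{-1}(y,\partial_ix)$.
\end{itemize}

\subsection{Crystals}\label{ss:crystals}
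On $B(-\infty)$ we have $\f_ib=b'$ exactly when $\e_ib'=b$. Let $\varphi_i(b)$ be the largest $n$ with $\f_i^nb\ne0$, let $\f_i^{\max}b=\f_i^{\varphi_i(b)}b$, and let $\varepsilon_i(b)=\varphi_i(b)-\langle\alpha_i^\vee,\wt b\rangle$. A star on any of these symbols denotes its twist by $*$.

For $b$ with $\varphi_i(b)=0$, the {\bf Saito reflection} \cite{Sai} is
\[
\sigma_ib=\e_i^{\,\varepsilon_i^*(b)}(\f_i^*)^{\max}b.
\]
For such $b$, Kashiwara's embedding theorem \cite[Theorem 2.2.1]{Kas93} says that $\varepsilon_i^*(b)\ge0$, that $\f_i^*b$ is zero or again has $\varphi_i=0$, and that
\[
\f_i^*\e_i^Nb=\begin{cases}\e_i^{N-1}b&\text{if }N>\varepsilon_i^*(b),\\ \e_i^N\f_i^*b&\text{if }0\le N\le\varepsilon_i^*(b).\end{cases}
\]
Under repeated application of $\f_i^*$, the exponent first falls to $\varepsilon_i^*(b)$. It then stays there, because $\f_i^*$ raises $\varepsilon_i^*$. Hence
\begin{equation}\label{eq:saito}
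\sigma_ib=(\f_i^*)^{\max}\e_i^Nb\qquad\text{for all large }N.
\end{equation}

\begin{Definition}
The {\bf string datum} of $b$ is the sequence
\[
\str(b)=\bigl(\varphi_0(b),\ \varphi_1(\f_0^{\max}b),\ \varphi_0(\f_1^{\max}\f_0^{\max}b),\ \dots\bigr).
\]
For a partition $\lambda$, set $\widehat\lambda=(\lambda_1,a\lambda_1,\lambda_2,a\lambda_2,\dots)$.
\end{Definition}

Sequences and partitions are padded with zeros and ordered lexicographically. We write $\lambda^t$ for the transpose of $\lambda$, and $\lambda^-$ for $(\lambda_2,\lambda_3,\dots)$.

\section{Rank 2 affine MV polytopes}\label{sec:rank2}

\subsection{Lusztig data and decorated polytopes}
A {\bf Lusztig datum} $\cc$ is a finite multiset of positive roots, and its weight is their sum. We write $\cc_\beta$ for the multiplicity of a real root $\beta$, and $\cc+n\{\beta\}$ for the result of adding $n$ copies of $\beta$. The imaginary roots $\lambda_1\delta,\lambda_2\delta,\dots$ in $\cc$ form a partition $\cc_\delta=\lambda$. A datum with no real roots is identified with its partition. If $\alpha_i\notin\cc$, then applying $s_i$ to each root gives a Lusztig datum $s_i\cc$, which again omits $\alpha_i$.

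A {\bf decorated pseudo-Weyl polytope} $P$ is a pair of Lusztig data $(\cc^0(P),\cc^1(P))$ of equal weight. We draw it as a polygon with bottom vertex $0$. Side $i$ climbs to the top vertex through the roots of $\cc^i(P)$, with one edge (possibly of length zero) in each of the directions
\[
\alpha_{i+1},\ s_{i+1}\alpha_i,\ s_{i+1}s_i\alpha_{i+1},\ \dots,\ \delta,\ \dots,\ s_is_{i+1}\alpha_i,\ s_i\alpha_{i+1},\ \alpha_i,
\]
in this order. Sides $0$ and $1$ are the right and left sides of \cite{MT}. Let $\mu^i_k$ be the vertex of side $i$ that is $k$ edges from the bottom, and $\nu^i_k$ the vertex $k$ edges from the top. Their values for large $k$ are denoted $\mu^i_\infty$ and $\nu^i_\infty$.

\subsection{MV polytopes and their characterization}\label{ss:char}
Write $(\gamma)_i$ for the coefficient of $\alpha_i$ in $\gamma$, and put $w=\frac12(\alpha_1,\mu^0_\infty-\mu^1_\infty)$.

\begin{Definition}[\cite{BDKT}]\label{def:MV}
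$P$ is an {\bf MV polytope} if:
\begin{enumerate}
\item $\max_{j=0,1}\,(\mu^j_k-\mu^{j+1}_{k-1})_j=0$ for all $k\ge2$.
\item $\min_{j=0,1}\,(\nu^j_k-\nu^{j+1}_{k-1})_{j+1}=0$ for all $k\ge2$.
\item The two partitions are equal if $\mu^0_\infty-\mu^1_\infty$ is parallel to $\nu^0_\infty-\nu^1_\infty$, and differ by the removal of one part of size $w$ if it is not.
\item No part of either partition exceeds $w$.
\end{enumerate}
\end{Definition}

The next theorem is what defines $\MV_b$. In type $\ATT$ it is obtained from the $\asl$ case through Kashiwara's similarity of crystals.

\begin{Theorem}[\cite{BDKT}]\label{th:BDKT}
For each $i$, every Lusztig datum is side $i$ of exactly one MV polytope. There is a weight-preserving bijection $b\mapsto\MV_b$ from $B(-\infty)$ to MV polytopes, under which $\e_i$ adds one copy of $\alpha_i$ to $\cc^i$, and $*$ exchanges $\cc^0$ with $\cc^1$. \qed
\end{Theorem}

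In particular, $\varphi_i(b)$ and $\varphi_i^*(b)$ are the multiplicities of $\alpha_i$ on sides $i$ and $i+1$ of $\MV_b$. Let $b_\lambda$ be the element with $\cc^1(\MV_{b_\lambda})=\lambda$.

\begin{Lemma}\label{lem:blambda}
For every partition $\lambda$,
\[
\cc^0(\MV_{b_\lambda})=\lambda^-+a\lambda_1\{\alpha_1\}+\lambda_1\{\alpha_0\}\qquad\text{and}\qquad\str(b_\lambda)=\widehat\lambda.
\]
\end{Lemma}

\begin{proof}
We may assume $n=\lambda_1>0$. Put $\dd=\lambda^-+an\{\alpha_1\}$, and consider the trapezoid $(\dd+n\{\alpha_0\},\lambda)$ and the parallelogram $(\dd,\dd)$. For $k,l\ge1$, both have $\mu^0_k-\mu^1_l=an\alpha_1$, so $w=n$. The vector $\nu^0_k-\nu^1_l$ is $-n\alpha_0$ for the trapezoid and $an\alpha_1$ for the parallelogram. Thus both satisfy Definition \ref{def:MV}.

The trapezoid is therefore $\MV_{b_\lambda}$. The operator $\f_0^{\max}=\f_0^n$ takes it to the parallelogram, and $\f_1^{\max}=\f_1^{an}$ takes that to $\MV_{b_{\lambda^-}}$. The formula for $\str(b_\lambda)$ follows by iteration.
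\end{proof}

\begin{Definition}
A map $b\mapsto P_b$ from $B(-\infty)$ to decorated pseudo-Weyl polytopes is {\bf compatible} if, for all $b$ and $i$:
\begin{enumerate}
\item[(W)] $P_b$ has weight $\wt b$.
\item[(C)] $\cc^i(P_{\e_ib})=\cc^i(P_b)+\{\alpha_i\}$ and $\cc^{i+1}(P_{\e_i^*b})=\cc^{i+1}(P_b)+\{\alpha_i\}$.
\item[(S)] If $\varphi_i(b)=0$, then $\alpha_i\notin\cc^i(P_b)$ and $\cc^{i+1}(P_{\sigma_ib})=s_i\cc^i(P_b)$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:MVcomp}
The map $b\mapsto\MV_b$ is compatible.
\end{Proposition}

\begin{proof}
Only (S) is not contained in Theorem \ref{th:BDKT}. Suppose $\varphi_i(b)=0$, so that $\cc=\cc^i(\MV_b)$ omits $\alpha_i$. For large $N$, set $N'=N+\langle\alpha_i^\vee,\wt b\rangle$ and define $P$ by
\[
\cc^i(P)=\cc+N\{\alpha_i\},\qquad \cc^{i+1}(P)=s_i\cc+N'\{\alpha_i\}.
\]
For $k\ge1$, the vertices $\mu^i_{k-1}$ and $\nu^i_k$ do not depend on $N$, and
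\[
\mu^{i+1}_k=s_i\mu^i_{k-1}+N'\alpha_i,\qquad \nu^{i+1}_{k-1}=s_i\nu^i_k+N'\alpha_i.
\]
So the two terms in Definition \ref{def:MV}(i) are $0$ and $-N+O(1)$, and those in (ii) are $0$ and $N+O(1)$, uniformly in $k$. The two partitions are equal, hence so are the two vectors in (iii). Finally $w\to\infty$ with $N$. Thus $P$ is an MV polytope for large $N$, and side $i$ shows that it is $\MV_{\e_i^Nb}$. By \eqref{eq:saito}, $\cc^{i+1}(\MV_{\sigma_ib})=s_i\cc$.
\end{proof}

\begin{Theorem}\label{th:relabel}
Let $b\mapsto P_b$ be compatible. There is a size-preserving map $\pi$ from partitions to partitions such that every $P_b$ is obtained from $\MV_b$ by applying $\pi$ to its two partitions. In particular, $\cc^1(P_{b_\lambda})=\pi(\lambda)$.
\end{Theorem}

\begin{proof}
Define weight-preserving maps $\pi_0,\pi_1$ on Lusztig data by $\pi_j(\cc^j(\MV_b))=\cc^j(P_b)$. Both families of polytopes are compatible, so for all $i$ and $j$,
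\begin{align}
\pi_j(\cc+\{\alpha_i\})&=\pi_j(\cc)+\{\alpha_i\},\label{eq:add}\\
\pi_{j+1}(s_i\cc)&=s_i\pi_j(\cc)\qquad\text{if }\alpha_i\notin\cc.\label{eq:refl}
\end{align}
Here \eqref{eq:refl} for $j=i$ comes from (S), and the other case follows on replacing $\cc$ by $s_i\cc$.

For a partition $\lambda$, \eqref{eq:refl} gives $\pi_0(\lambda)=s_0\pi_1(\lambda)=s_1\pi_1(\lambda)$. So the finite multiset $\pi_1(\lambda)$ is fixed by the translation $s_0s_1$, which has no finite orbit on real roots. Hence $\pi_1(\lambda)$ is a partition, and it equals $\pi_0(\lambda)$. Call it $\pi(\lambda)$.

It remains to see that $\pi_0$ and $\pi_1$ act on any $\cc$ by keeping its real roots and applying $\pi$ to $\cc_\delta$. We use induction, first on the number of real roots in $\cc$ and then on the least height of one. If $\cc$ contains a simple root, remove it and use \eqref{eq:add}. If it contains real roots but no simple root, choose $s_i$ lowering a real root of least height, and use \eqref{eq:refl}.
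\end{proof}

This yields the characterization \cite[Theorem 3.11]{MT}, although we will not need it. The conditions listed there for the reflections $\sigma_i^*$ hold for $\MV_b$ by applying $*$ to (S).

\begin{Corollary}\label{cor:unique}
The map $b\mapsto\MV_b$ is the only compatible map such that
\begin{enumerate}
\item[(I)] if $\cc^1(P_b)=\lambda$, then $\cc^0(P_b)=\lambda^-+a\lambda_1\{\alpha_1\}+\lambda_1\{\alpha_0\}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
It has these properties by Lemma \ref{lem:blambda} and Proposition \ref{prop:MVcomp}. For any such map, (I) at $b_\lambda$ reads $\pi(\lambda)_1=\lambda_1$ and $\pi(\lambda)^-=\pi(\lambda^-)$. By induction on the number of parts, $\pi(\lambda)=\lambda$.
\end{proof}

\section{MV polytopes from PBW bases}\label{sec:pbw}

\subsection{The two PBW bases and their basic properties}
For each $i$ and each Lusztig datum $\cc$, the PBW monomial is
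\[
L^i(\cc)=E_i^{(\cc_{\alpha_i})}\,T_i^{-1}(E_{i+1})^{(\cc_{s_i\alpha_{i+1}})}\cdots S^i_{\cc_\delta}\cdots T_{i+1}(E_i)^{(\cc_{s_{i+1}\alpha_i})}\,E_{i+1}^{(\cc_{\alpha_{i+1}})}.
\]
Its factors follow side $i$ from top to bottom; in \cite{MT} it is called $L(\cc,1-i)$. The middle factors are $S^1_\lambda=S_\lambda$ and $S^0_\lambda=T_0^{-1}S_\lambda$, where $S_\lambda$ is defined as follows \cite{BCP,Aka}.

Among the real root vectors used in $L^1$, let $X_k$ have weight $k\delta+\alpha_1$ and let $Y$ have weight $\delta-\alpha_1$. Thus $X_0=E_1$, while $Y=E_0$ if $a=1$ and $Y=E_0E_1-q^{-2}E_1E_0$ if $a=2$. Set $\tP_0=1$ and $\tP_n=0$ for $n<0$. For $n\ge1$, define
\begin{equation}\label{eq:P}
\tpsi_n=YX_{n-1}-q_1^{-2}X_{n-1}Y,\qquad [an]\,\tP_n=\sum_{k=0}^{n-1}q^{-k}\tP_k\tpsi_{n-k}.
\end{equation}
Then $S_\lambda$ is the Jacobi-Trudi determinant $\det(\tP_{\lambda_r-r+s})_{r,s}$. We quote four facts.

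\begin{enumerate}
\item[(P1)] The $\tpsi_n$ commute and are fixed by $T_0T_1$. Also $\tP_1X_k-X_k\tP_1=[a+1]X_{k+1}$. See \cite[Proposition 1.2 and Corollary 1.1]{BCP} and \cite[\S3]{Aka}.

\item[(P2)] For each $i$, the $L^i(\cc)$ form an $\cA$-basis of $\cL$ whose residues are the elements of $B(-\infty)$. See \cite{BCP,Aka,BN}.

\item[(P3)] $(S_\lambda,S_\kappa)\in\delta_{\lambda\kappa}+q_1^{-1}\cA$, and $(L^1(\cc),S_\kappa)=0$ whenever $\cc$ contains a real root. See \cite[\S4]{BCP} and \cite[\S6]{Aka} for the first statement, and \cite[40.2.4]{Lus} for the second.

\item[(P4)] If $x\in\cL$ has residue $b\in B(-\infty)$ and $T_ix\in\U^+$, then $T_ix$ lies in $\cL$ and has residue $\sigma_ib$. This is \cite[Proposition 3.4.7]{Sai}, in the form stated in \cite[\S2]{MT2}.
\end{enumerate}

By (P2), we may define $\PBW_b$ by letting $\cc^i(\PBW_b)$ be the datum $\cc$ for which $L^i(\cc)$ has residue $b$.

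\begin{Proposition}\label{prop:PBWcomp}
The map $b\mapsto\PBW_b$ is compatible.
\end{Proposition}

\begin{proof}
(W) is clear. Suppose $\alpha_i\notin\cc$, and put $x=L^i(\cc)$ and $y=L^{i+1}(s_i\cc)$. By (P1), $T_iS^i_\lambda=S^{i+1}_\lambda$, so comparing factors gives $T_ix=y$. Then also $T_i(y^*)=x^*$, so $\partial_ix=\partial_i(y^*)=0$. Therefore
\begin{align*}
\e_i^nx&=E_i^{(n)}x=L^i(\cc+n\{\alpha_i\}),\\
(\e_i^*)^ny&=yE_i^{(n)}=L^{i+1}(s_i\cc+n\{\alpha_i\}).
\end{align*}
This proves (C), and shows that $\varphi_i(b)$ is the multiplicity of $\alpha_i$ in $\cc^i(\PBW_b)$. Now (S) follows from $T_ix=y$ and (P4).
\end{proof}

\subsection{String data and columns}\label{ss:columns}
Define the string datum $\str(x)=(n_1,n_2,\dots)$ of a nonzero homogeneous $x\in\U^+$ by using $\partial_i$ in place of $\f_i$. That is, $n_1$ is maximal with $\partial_0^{n_1}x\ne0$, then $n_2$ is maximal with $\partial_1^{n_2}\partial_0^{n_1}x\ne0$, and so on.

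\begin{Lemma}\label{lem:str}
Let $x,y\in\U^+$ be homogeneous.
\begin{enumerate}
\item If $xy\ne0$, then $\str(xy)\le\str(x)+\str(y)$.
\item If $x\in\cL$ and $b\in B(-\infty)$ occurs in its residue with nonzero coefficient, then $\str(b)\le\str(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with $i=0$, and let $n$ be maximal with $\partial_i^nx\ne0$.

(i) Let $m$ be maximal with $\partial_i^my\ne0$. By the Leibniz rule, $\partial_i^{n+m+1}(xy)=0$, and $\partial_i^{n+m}(xy)$ is a scalar multiple of $(\partial_i^nx)(\partial_i^my)$. If it is zero, the inequality is strict at this entry. If not, the entries agree, and we repeat with $\partial_i^nx$, $\partial_i^my$ and $i+1$.

(ii) If $\partial_iz=0$, then $\partial_i(E_i^{(k)}z)=q_i^{k-1}E_i^{(k-1)}z$. So the expansion $x=\sum_kE_i^{(k)}x_k$ of \S\ref{ss:qg} stops at $k=n$. Hence $\f_i^{n+1}x=0$, and $\f_i^nx=x_n$ is a nonzero multiple of $\partial_i^nx$. Since $\f_i^k$ is injective on the elements of $B(-\infty)$ that it does not kill, $\f_i^kb$ occurs in the residue of $\f_i^kx$ for every $k\le\varphi_i(b)$. Thus $\varphi_i(b)\le n$. In case of equality, we repeat with $\f_i^nx$, $\f_i^nb$ and $i+1$.
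\end{proof}

Let $\Lambda=\bigoplus_\lambda\cA S_\lambda\subset\cL$. This is a ring in which the $S_\lambda$ multiply as Schur functions do.

\begin{Proposition}\label{prop:column}
For each $n\ge1$ there is $G_n\in S_{(1^n)}+q_1^{-1}\Lambda$, of weight $n\delta$, such that $\str(G_n)=\widehat{(1^n)}$.
\end{Proposition}

\begin{proof}
By (P3), the Gram matrix of the $S_\lambda$ with $|\lambda|=n$ is the identity modulo $q_1^{-1}\cA$. So there is a unique $G_n$ in their span with $(S_\lambda,G_n)=\delta_{\lambda,(1^n)}$, and it lies in $S_{(1^n)}+q_1^{-1}\Lambda$. We will identify $(\,\cdot\,,G_n)$ with a matrix coefficient.

Let $E_0,E_1$ act on a space with basis $v_0,\dots,v_a$ by
\[
E_1v_j=[j+1]v_{j+1},\quad E_0v_j=0\quad(j<a),\qquad E_1v_a=0,\quad E_0v_a=v_0.
\]
The generators move around a cycle, so a word of length $k(a+1)$ acts by zero unless its weight is $k\delta$. The Serre relations have lengths $4,4$ when $a=1$ and $3,6$ when $a=2$, and their weights are not multiples of $\delta$. So this is a $\U^+$-module. The words that do not kill $v_0$ are exactly
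\begin{equation}\label{eq:words}
E_1^j(E_0E_1^a)^m,\qquad 0\le j\le a,\quad m\ge0.
\end{equation}
We claim that
\begin{equation}\label{eq:coeff}
xv_0=(x,G_n)\,v_0\qquad\text{for all $x\in\U^+$ of weight }n\delta.
\end{equation}
It is enough to check this for $x=L^1(\cc)$.

Suppose first that $\cc$ contains a real root. The real roots in $L^1(\cc)$ have the form $m\delta+j\alpha_1$, with $j>0$ to the left of $S_{\cc_\delta}$ and $j<0$ to the right. The total weight is $n\delta$, so both kinds occur. The rightmost factor then has $j<0$, and it kills $v_0$ by \eqref{eq:words}. The right side of \eqref{eq:coeff} also vanishes, by (P3).

Now let $x=S_\lambda$. We have $Yv_0=0$ and $Yv_1=[a]v_0$, and also $Yv_2=-q^{-2}v_1$ if $a=2$. Since $[a]\tP_1=YE_1-q_1^{-2}E_1Y$, in both types we get
\[
\tP_1v_0=v_0,\qquad \tP_1v_1=\bigl(1-q^{-1}[a+1]\bigr)v_1.
\]
The relation in (P1) now gives $X_kv_0=(-q)^{-k}v_1$, and hence $\tpsi_kv_0=[a](-q)^{1-k}v_0$. By \eqref{eq:P} and induction on $k\ge2$,
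\[
[ak]\,\tP_kv_0=(\tpsi_k+q^{-1}\tpsi_{k-1})v_0=0.
\]
So on $v_0$ the Jacobi-Trudi matrix has zero first row if $\lambda_1\ge2$, and is unitriangular if $\lambda=(1^n)$. Thus $S_\lambda v_0=\delta_{\lambda,(1^n)}v_0$, which proves \eqref{eq:coeff}.

By \eqref{eq:words} and \eqref{eq:coeff}, the only word pairing nontrivially with $G_n$ is $(E_0E_1^a)^n$. The form is nondegenerate, and $\partial_i$ is adjoint to left multiplication by $E_i$ up to a scalar. So $\partial_{i_k}\cdots\partial_{i_1}G_n\ne0$ exactly when this word begins with $E_{i_1}\cdots E_{i_k}$. Hence $\str(G_n)$ consists of $n$ copies of the pair $(1,a)$.
\end{proof}

\subsection{Comparison with MV polytopes}

\begin{Theorem}\label{th:PBW}
In types $\asl$ and $\ATT$, we have $\PBW_b=\MV_b$ for all $b\in B(-\infty)$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:PBWcomp}, Theorem \ref{th:relabel} applies, and we must show that $\pi$ is the identity. The residue of $S_{\pi(\lambda)}$ is $b_\lambda$, so $\pi$ is injective.

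Fix $\lambda$, and let $n_1,\dots,n_r$ be the column lengths of $\kappa=\pi(\lambda)$. Modulo $q_1^{-1}\Lambda$, the product $G=G_{n_1}\cdots G_{n_r}$ equals $S_{(1^{n_1})}\cdots S_{(1^{n_r})}$, in which $S_\kappa$ has coefficient $1$ \cite[I.6]{Mac}. So $b_\lambda$ occurs in the residue of $G$. By Lemma \ref{lem:blambda}, Lemma \ref{lem:str} and Proposition \ref{prop:column},
\[
\widehat\lambda=\str(b_\lambda)\le\str(G)\le\sum_{j=1}^r\widehat{(1^{n_j})}=\widehat\kappa.
\]
Thus $\lambda\le\pi(\lambda)$ for every $\lambda$. The partitions of a given size form a finite totally ordered set, and $\pi$ permutes them without lowering any. So it fixes them all.
\end{proof}

\section{MV polytopes from the $\asl$ quiver variety}\label{sec:quiver}

\subsection{The quiver variety and its polytopes}
In this section $a=1$. Let $\Pi$ be the complex preprojective algebra with arrows $\alpha,\beta\colon0\to1$ and $\alpha^*,\beta^*\colon1\to0$. A module means a finite dimensional nilpotent $\Pi$-module $M=M_0\oplus M_1$, with the arrows acting by $t_\alpha,t_\beta,t_{\alpha^*},t_{\beta^*}$. Write $\hd_iM$ and $\soc_iM$ for the largest quotient and the largest submodule of $M$ supported at vertex $i$. Kashiwara and Saito \cite{KS} index the irreducible components $Z_b$ of the module varieties by $B(-\infty)$, in such a way that the modules in $Z_b$ have dimension vector $\wt b$.

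The {\bf $i$-slope} of $M\ne0$ is $\dim M_{i+1}/\dim M$, and $M$ is {\bf $i$-semistable} if no nonzero submodule has larger $i$-slope. Every module has a unique filtration whose factors are $i$-semistable, with $i$-slopes strictly decreasing from bottom to top. This is its Harder-Narasimhan filtration, and we call the factors its {\bf $i$-factors}. Let $\cc^i(M)$ be the multiset of dimension vectors of the indecomposable summands of the $i$-factors.

By \cite{BKT}, these vectors are positive roots, and $(\cc^0(M),\cc^1(M))$ is constant on a dense open subset of $Z_b$. This generic value is $\HN_b$. It is the polytope of \cite[\S5.3]{MT}, where the same two filtrations are written out using reflection functors.

We quote three facts. To say that a construction takes generic points of $Z$ to generic points of $Z'$ means that, given a dense open subset of $Z'$, it takes some dense open subset of $Z$ into it, up to isomorphism.

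\begin{enumerate}
\item[(Q1)] For generic $M\in Z_b$, we have $\dim\hd_iM=\varphi_i(b)$, and $\ker(M\to\hd_iM)$ is generic in $Z_{\f_i^{\max}b}$. Dually, $\dim\soc_iM=\varphi_i^*(b)$, and $M/\soc_iM$ is generic in $Z_{(\f_i^*)^{\max}b}$. See \cite[\S5]{KS}.

\item[(Q2)] Let $\cC_i$ and $\cC_i^*$ be the categories of modules with $\hd_i=0$ and with $\soc_i=0$. There are reflection functors $\Sigma_i$ (left exact) and $\Sigma_i^*$ (right exact) that restrict to inverse equivalences $\cC_i\rightleftarrows\cC_i^*$, acting there by $s_i$ on dimension vectors. If $\varphi_i(b)=0$, then $\Sigma_i$ takes generic points of $Z_b$ to generic points of $Z_{\sigma_ib}$. See \cite[\S2.2 and Theorem 5.3]{BK} and \cite[\S5]{BKT}.

\item[(Q3)] Let $I(n)$ be the set of modules of dimension vector $n\delta$ with $t_\alpha$ invertible and $(t_{\beta^*}t_\alpha)^{n-1}\ne0$. For generic $M\in Z_b$, the $1$-factor of slope $1/2$ is a direct sum of members of the sets $I(n)$. See \cite[\S7.4]{BKT}.
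\end{enumerate}

\subsection{Reflection functors and semistability}

\begin{Proposition}\label{prop:HNcomp}
The map $b\mapsto\HN_b$ is compatible.
\end{Proposition}

\begin{proof}
(W) is clear. The $i$-factor of $M$ of slope $0$ is $\hd_iM$, and the $(i+1)$-factor of slope $1$ is $\soc_iM$. So (Q1) gives
\[
\cc^i(\HN_b)=\cc^i(\HN_{\f_i^{\max}b})+\varphi_i(b)\{\alpha_i\}
\]
and the dual formula on side $i+1$. These imply (C).

For (S) we make three observations. First, the $i$-factors of a module in $\cC_i$ are semistable of positive slope, so they lie in $\cC_i$. Dually, the $(i+1)$-factors of a module in $\cC_i^*$ lie in $\cC_i^*$. Second, both categories are closed under extensions, and by counting dimensions the equivalences of (Q2) preserve short exact sequences with terms in them. Third, they convert the order by $i$-slope on $\cC_i$ into the order by $(i+1)$-slope on $\cC_i^*$. Indeed, the $i$-slope decreases and the $(i+1)$-slope increases with $r=\dim M_i/\dim M_{i+1}$, and $s_i$ replaces $r$ by $2-r$.

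It follows that if $N\in\cC_i$ is $i$-semistable, then $\Sigma_iN$ is $(i+1)$-semistable. For otherwise $\Sigma_i^*$ would take the bottom $(i+1)$-factor of $\Sigma_iN$ to a submodule of $N$ of larger $i$-slope. Hence $\Sigma_i$ takes the $i$-factors of any $M\in\cC_i$ to the $(i+1)$-factors of $\Sigma_iM$. Being an equivalence, it also matches their indecomposable summands. So $\cc^{i+1}(\Sigma_iM)=s_i\cc^i(M)$, and taking $M$ generic gives (S).
\end{proof}

\subsection{Comparison with MV polytopes}

\begin{Theorem}\label{th:HN}
In type $\asl$, for all $b\in B(-\infty)$, the polytope $\HN_b$ is obtained from $\MV_b$ by transposing both partitions.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:HNcomp}, Theorem \ref{th:relabel} applies, and we must show that $\pi(\lambda)=\lambda^t$.

On a member of $I(n)$, the operator $t_\alpha(t_{\beta^*}t_\alpha)^{n-1}$ is nonzero. It comes from a path of length $2n-1$ starting at vertex $0$, and the module has dimension $2n$. So all the radical layers are simple: the module is uniserial, with composition factors at the vertices $0,1,\dots,0,1$ from top to bottom.

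Put $\kappa=\pi(\lambda)$, and let $M$ be generic in $Z_{b_\lambda}$. Since $\cc^1(M)=\kappa$, (Q3) shows that $M$ is a direct sum of such uniserial modules, of lengths $2\kappa_1,2\kappa_2,\dots$. By (Q1), $\str(b_\lambda)$ lists the dimensions removed when we strip $\hd_0$ and $\hd_1$ from $M$ alternately. Each step removes one composition factor from each surviving summand, so $\str(b_\lambda)=\widehat{\kappa^t}$. By Lemma \ref{lem:blambda}, $\kappa^t=\lambda$.
\end{proof}

\end{document}
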